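\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{Supp}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ta}{\widetilde{\mathsf{a}}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Complex random cascades without moment assumptions]{Multifractal analysis of complex random cascades without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the singularity spectrum of every continuous function generated by a complex $b$-adic cascade and a cascade time change, with no integrability assumption on the weights. The result holds almost surely for all exponents in $[0,\infty]$ and for oscillations of all orders. The $L^q$-spectra take their expected form, except for a possible phase transition at negative $q$ which is governed by a single exponent. This yields a necessary and sufficient condition for the multifractal formalism, which always holds when the weights do not vanish. We also answer a question of Barral, Jin and Mandelbrot on monofractal functions in multifractal time.
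\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the local regularity of the statistically self-similar continuous functions built from complex multiplicative cascades. Barral, Jin and Mandelbrot \cite{BJM} introduced these functions as an extension of Mandelbrot measures \cite{M,KP}. Barral and Jin \cite{BJ} proved that they obey the multifractal formalism under moment and non-degeneracy assumptions on the weights. We show that the formula for the singularity spectrum needs none of these assumptions, and we determine what becomes of the formalism without them. We begin by recalling the notions involved.

\medskip

Let $f$ be a continuous complex valued function on $[0,T]$. For $m\ge1$ and an interval $J\subset[0,T]$, set $\Osc^{(m)}_f(J)=\sup_{[x,x+my]\subset J}|\Delta^m_yf(x)|$, where $\Delta_y^m$ is the $m^{\rm th}$ difference of step $y$. The oscillation exponent of order $m$ is
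$$
h^{(m)}_f(x)=\liminf_{r\to0^+}\frac{\log \Osc^{(m)}_f(B(x,r)\cap[0,T])}{\log r},
$$
and $h^{(\infty)}_f$ denotes the pointwise H\"older exponent. For $h\in[0,\infty]$, let $E^{(m)}_f(h)$ be the set of $x\in\supp(f^{(m)})$ with $h_f^{(m)}(x)=h$. Here $f^{(m)}$ is the derivative in the sense of distributions, and $\supp(f^{(\infty)})=\bigcap_m\supp(f^{(m)})$. On this last set, by \cite[Proposition 1.1]{BJ},
\begin{equation}\label{hinfty}
h_f^{(\infty)}=\lim_{m\to\infty}h_f^{(m)},\qquad h_f^{(m)}(x)=h_f^{(\infty)}(x)\ \text{ if } m>h_f^{(\infty)}(x).
\end{equation}
The $L^q$-spectrum of order $m$ is the concave function
$$
\tau_f^{(m)}(q)=\liminf_{r\to0^+}\frac{\log\sup\sum_k\Osc_f^{(m)}(B_k)^q}{\log r},
$$
the supremum being over families of disjoint closed intervals $B_k\subset[0,T]$ of radius $r$ centered in $\supp(f^{(m)})$. Write $g^*(h)=\inf_{q\in\R}(qh-g(q))$. We say that $f$ \emph{obeys the multifractal formalism} if $E_f^{(m)}(h)$ is non-empty and has Hausdorff dimension $(\tau_f^{(m)})^*(h)$ whenever $m\ge1$, $h\in\R_+$ and $(\tau_f^{(m)})^*(h)\ge0$.

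\medskip

We now describe the functions to be studied. Fix $b\ge2$, let $\A=\{0,\dots,b-1\}$, and let $(W,L)$ be any random vector in $\mathbb C^b\times(0,\infty)^b$. By a \emph{cascade} we mean a random pair $(F_W,F_L)$ of continuous functions on $[0,1]$ vanishing at $0$, with $F_W$ complex valued and $F_L$ strictly increasing, such that
\begin{equation}\label{sesi}
F_U\Big(\frac{i+s}b\Big)=F_U\Big(\frac ib\Big)+U_i\,F^{[i]}_U(s)\qquad (U\in\{W,L\},\ i\in\A,\ s\in[0,1]),
\end{equation}
where the pairs $(F_W^{[i]},F_L^{[i]})$ are independent copies of $(F_W,F_L)$, independent of $(W,L)$. We set
$$
T=F_L(1),\qquad F=F_W\circ F_L^{-1}:[0,T]\to\mathbb C,\qquad K=\supp(F').
$$
We discard the case where $F\equiv0$ almost surely and, as in \cite{BJ}, the case where $W=L$ almost surely. \emph{Nothing else is assumed.} The martingale limits of \cite[Theorems 2.1 and 2.2]{BJM}, which are the functions considered in \cite{BJ}, are cascades. The definition also covers the distribution functions of critical Mandelbrot measures \cite{BKNSW}, and Brownian motion in multifractal time.

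With the convention $0^q=0$ for all $q\in\R$, let $N=\#\{i:W_i\ne0\}$ and
$$
\Phi(q,t)=\E\Big(\sum_{i\in\A}|W_i|^qL_i^{-t}\Big)\in(0,\infty],\qquad D=\{(q,t)\in\R^2:\Phi(q,t)\le1\}.
$$
The set $D$ is closed and convex. With $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$, define
$$
\tau(q)=\sup\{t:(q,t)\in D\},\qquad \widehat\tau(q)=\sup_{0<\theta\le1}\frac{\tau(\theta q)}\theta,\qquad \tau^*(\infty)=\lim_{h\to\infty}\tau^*(h).
$$
We will see that $\mathcal I=\{h\in[0,\infty]:\tau^*(h)\ge0\}$ is a non-empty closed interval, with right endpoint $\overline h=\inf_{q<0}\tau(q)/q$. In this notation the main result of \cite{BJ} reads as follows.

\medskip

\noindent{\bf Theorem A} \cite[Theorem 1.1]{BJ}. {\it Let $F_W$ and $F_L$ be martingale limits as in \cite{BJM}. Assume that
\begin{itemize}
\item[(A1)] $N\ge2$ almost surely;
\item[(A2)] $\E\sum_i|W_i|^q<\infty$ for all $q\in\R$;
\item[(A3)] $\max_iL_i<1$ almost surely, and $\E\sum_iL_i^t<\infty$ for all $t\in\R$.
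\end{itemize}
Then, with probability 1, $\tau_F^{(m)}=\widehat\tau$ for all $m$, and $F$ obeys the multifractal formalism, with singularity spectra equal to $\tau^*$ on their common support $\mathcal I$.}

\medskip

A variant \cite[Theorem 1.2]{BJ} treats some left-sided spectra, still under (A1), (A3) and moment conditions on $W$. Our first result removes all these assumptions.

\begin{theorem}\label{main}{\bf (Singularity spectra)}
For every cascade, with probability 1 conditionally on $F\not\equiv0$:
\begin{enumerate}
\item $\supp(F^{(m)})=K$ for all $m$, and $\dim_HK=\overline{\dim}_BK=-\tau(0)$.
\item For all $h\in[0,\infty]$ and $m\in\mathbb N_+\cup\{\infty\}$, the set $E_F^{(m)}(h)$ is non-empty if and only if $h\in\mathcal I$, and in this case
$$\dim_HE_F^{(m)}(h)=\tau^*(h).$$
\item For all $h\in\mathcal I$, every open interval meeting $K$ contains a non-empty compact subset of $K$ of dimension $\tau^*(h)$ on which, for all $m\ge1$, the lower limit defining $h_F^{(m)}$ is a limit and equals $h$.
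\end{enumerate}
\end{theorem}

The $L^q$-spectra involve one more parameter, namely
$$
\overline H_m=\limsup_{r\to0^+}\ \sup\Big\{\frac{\log\Osc_F^{(m)}(B(x,r))}{\log r}:\ x\in K,\ B(x,r)\subset[0,T]\Big\}.
$$
Let $\phi$ be the generating function of $N$ and $\rho$ its smallest fixed point in $[0,1]$. Set
$$
\kappa(s)=\E\Big(\sum_{i\in\A}|W_i|^{-s}\prod_{j\ne i:\,W_j\ne0}\rho\Big),\qquad s_1=\sup\{s\ge0:\kappa(s)<1\}.
$$
We will see that $\E N>1$, so that $\kappa(0)=\phi'(\rho)<1$.

\begin{theorem}\label{Lq}{\bf ($L^q$-spectra and multifractal formalism)}
For every cascade there is a constant $\overline H\in[\overline h,\infty]$ with the following properties.
\begin{enumerate}
\item With probability 1 conditionally on $F\not\equiv0$, for all $m\ge1$ we have $\overline H_m=\overline H$ and
$$
\tau_F^{(m)}(q)=\begin{cases}\widehat\tau(q)&\text{if }q\ge0,\\ \min(\widehat\tau(q),\,q\overline H)&\text{if }q<0.\end{cases}
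$$
Moreover, $F$ obeys the multifractal formalism if and only if $\overline H=\overline h$.
\item If the components of $W$ almost surely do not vanish, then $\overline H=\overline h$.
\item If $\max_iL_i<1$ almost surely, and $T$ and the $L_i$ have finite moments of all real orders, then for any $W$
$$
\overline H=\inf\{\tau(q)/q:\ q<0,\ q\ge-s_1\}.
$$
\end{enumerate}
\end{theorem}

In the setting of \cite{BJ}, (A3) implies the hypothesis of part (3) (see \cite[Proposition A.3]{BJ}), and (A1) implies $s_1=\infty$. So Theorem~A is a special case, and (A2) can simply be deleted from it. If $W$ does not vanish, all three assumptions can be deleted.

\begin{remark}\label{examples}
When $W$ may vanish, the formalism can fail for lack of (A1) or for lack of (A3).

(1) Let $L_i=1/b$, and let the $W_i$ be independent, equal to $1/(bp)$ with probability $p\in(1/b,1)$ and to $0$ otherwise. With $d=\log_b(bp)$ we have $\tau(q)=d(q-1)$ and $\kappa(s)=\kappa(0)(bp)^s$. Hence $\overline H=d(1+1/s_1)>d=\overline h$. This reflects the thin points of the branching measure studied in \cite{ST,MS}.

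(2) Let $\gamma\in(0,1/2)$ be a random variable with no finite moment of negative order, and take
$$
\textstyle L=(\frac{1-\gamma}4,\frac{1-\gamma}4,\gamma,\frac{1-\gamma}4,\frac{1-\gamma}4),\qquad W=(\frac{1-\gamma}2,0,\gamma,0,\frac{1-\gamma}2).
$$
Then $N=3$ and $\overline h\le1$, but $\overline H=\infty$ (see Section~\ref{Lqspec}).

Outside cases (2) and (3) of Theorem~\ref{Lq}, we do not have a closed formula for $\overline H$ in terms of the law of $(W,L)$.
\end{remark}

\begin{remark}
For $W\ge0$, the spectrum of the measure $F'$ and of related measures was studied in \cite{Fal,AP,B,BHJ} by means of Gibbs measures. That approach requires moment conditions and is tied to exponents of the form $\tau'(q)$. Critical measures are considered in \cite{BKNSW}.

Besides \cite{BJ}, the closest work is that of Attia and Barral. In \cite{AB1} they analyze an arbitrary branching random walk on a tree with its standard ultrametric, and they apply this to Mandelbrot measures with a first order phase transition. In \cite{AB2} they allow random ultrametrics, under exponential moment assumptions. We use a counting result of \cite{AB1}, and our lower bound uses the idea of concatenation found in \cite{BJ,AB1}.

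Results on branching random walks describe products of weights. The oscillations of $F$ and the lengths of intervals differ from these products by random factors, which may have very heavy tails at $0$ and heavy tails at $\infty$. The main new points are that ratios of these factors are controlled by $\Phi$ alone (Lemma~\ref{core}), and that both factors are negligible infinitely often along every branch (Proposition~\ref{goodtimes}).
\end{remark}

Suppose that $W$ does not vanish and that, for some $\beta$, the vector $L=(|W_i|^\beta)_i$ generates a time change $F_L$. It is proved in \cite[Theorem 2.3]{BJM} that $F$ is monofractal if (A2) holds and $\E\sum_i|W_i|^p<1$ for all $p>\beta$. The authors ask there whether monofractality can fail under weaker assumptions. It cannot.

\begin{corollary}\label{mono}
Suppose that for some $H>0$ we have $|W_i|=L_i^H$ for all $i$, almost surely. Then, with probability 1, for all $m\ge1$, $\log\Osc_F^{(m)}(J)/\log|J|$ tends to $H$ as $|J|\to0$, uniformly over the intervals $J\subset[0,T]$.
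\end{corollary}

The remainder of this section fixes notation.

\medskip

\noindent{\bf Definitions.}

\medskip

\noindent{\it The coding space and the copies of $F$.} Let $\A^*$ be the set of finite words. If $z$ is a finite or infinite word, $z|_n$ is its prefix of length $n$. A \emph{chain} is a set of prefixes of one infinite word.

Iterating \eqref{sesi} and using Kolmogorov's extension theorem, we obtain a family $(W(w),L(w),F_W^{[w]},F_L^{[w]})_{w\in\A^*}$ satisfying \eqref{sesi} at every node (a recursive tree process, see \cite{AlB}). Let $\X_w$ be the subfamily indexed by the words beginning with $w$. For each $n$, the $\X_w$ with $|w|=n$ are independent copies of $\X_\emptyset$, and they are independent of the $(W(v),L(v))$ with $|v|<n$.

If $\xi$ is a function of $\X_\emptyset$, then $\xi(w)$ is the same function of $\X_w$, and $\xi_{[2]}$ is the second largest of the $\xi(i)$, $i\in\A$. We have
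\begin{equation}\label{second}
\PP(\xi_{[2]}>\lambda)\le b^2\,\PP(\xi>\lambda)^2.
\end{equation}
So if $\xi\ge0$ has finite moments of all orders in $(0,1)$, then $\xi_{[2]}\in L^p$ for all $p\in(0,2)$.

\medskip

\noindent{\it Weights.} If the vector $V=(V_i)_{i\in\A}$ is a function of $(W,L)$, set $Q_V(w)=\prod_{k=1}^{|w|}V_{w_k}(w|_{k-1})$. We call $V$ a \emph{weight} if $V\ge0$ and $\E\,\#\{i:V_i>0\}>1$. We then set
$$
Q_V^*(w)=\max_{i\in\A}Q_V(wi),\qquad \beta_V=\inf\Big\{s>0:\E\sum_iV_i^s\le1\Big\}.
$$
A weight is \emph{admissible} if $\E\sum_iV_i\le1$. Operations on vectors are componentwise. By Fatou's lemma, $\beta_V>0$, and $V^{\beta_V}$ is admissible if $\beta_V<\infty$.

The set $\T=\{w:Q_W(w)\ne0\}$ is a Galton--Watson tree with offspring $N$. We denote by $\partial\T$ the set of its infinite branches, and by $\mathcal S$ the event $\{\partial\T\ne\emptyset\}$.

\medskip

\noindent{\it Intervals.} Let $I_w$ be the image under $F_L$ of the closed $b$-adic interval coded by $w$. For an infinite word $z$, let $x(z)$ be the unique point of $\bigcap_nI_{z|_n}$. From now on $\Osc^{(m)}=\Osc_F^{(m)}$ and $Z^{(m)}=\Osc^{(m)}([0,T])$. By \eqref{sesi}, the restriction of $F$ to $I_w$ is an affine image of $F^{[w]}=F_W^{[w]}\circ(F_L^{[w]})^{-1}$, and
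\begin{equation}\label{scaling}
|I_w|=Q_L(w)T(w),\qquad \Osc^{(m)}(I_w)=|Q_W(w)|Z^{(m)}(w).
\end{equation}
Two intervals \emph{overlap} if their interiors meet. The \emph{division points} of $I_w$ are the $b-1$ common endpoints of the $I_{wi}$. For a non-degenerate interval $J\subset[0,T]$, let $w(J)$ be the longest word $w$ with $J\subset I_w$. The interior of $J$ contains a division point of $I_{w(J)}$.

The letters $c$ and $C$ denote positive finite constants, which may be random in pathwise estimates.

\section{Proofs of Theorem~\ref{main}, Theorem~\ref{Lq}, and Corollary~\ref{mono}}\label{mainproof}

The propositions stated in this section are proved in Section~\ref{details}. General facts on weighted trees are gathered in the Appendix.

\subsection{Upper bound for the singularity spectra}\label{upper}

\begin{proposition}\label{support}
We have $\E N>1$. With probability 1, for all $m\ge1$, $Z^{(m)}>0$ if and only if $\mathcal S$ holds. Consequently, $\supp(F^{(m)})=K=\{x(z):z\in\partial\T\}$.
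\end{proposition}

Let $\mathcal V_m$ be the set of $(q,t)\in\R^2$ such that, almost surely,
$$
\sup\sum_k\Osc^{(m)}(J_k)^q\,|J_k|^{-t}<\infty,
$$
the supremum being over all finite families of non-degenerate, non-overlapping subintervals of $[0,T]$. This set is stable under multiplication by any $p\ge1$.

\begin{proposition}\label{variation}
We have $\E\sum_iL_i=1$ and $\E T^s<\infty$ for all $s\in(0,1)$. In particular, $(0,-1)\in D$ and $-1\le\tau(0)<0$. Moreover, for all $m\ge1$:
\begin{enumerate}
\item $(0,t)\in\mathcal V_m$ for all $t<\tau(0)$;
\item every $(q,t)\in D$ with $q>0$ lies in the closure of $\mathcal V_m$;
\item if $N=b$ almost surely, so does every $(q,t)\in D$ with $q<0$ and $t<0$.
\end{enumerate}
\end{proposition}

When $W$ may vanish, we use the following substitute for (3).

\begin{proposition}\label{goodtimes}
Let $m\ge1$ and $\eps\in(0,1)$. There is $\delta>0$ such that, with probability 1, every $z\in\partial\T$ has infinitely many prefixes $w$ satisfying
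$$T(w)\le Q_L(w)^{-\eps}\quad\text{and}\quad Z^{(m)}(w)\ge\delta.$$
\end{proposition}

\noindent{\it Proof of the upper bound.} Below, a negative bound on a dimension means that the set is empty. Proposition~\ref{variation}(1) gives $\overline{\dim}_BK\le-\tau(0)$. Fix $m<\infty$.

Let $(q,t)\in\mathcal V_m$ with $q>0$, and let $0\le h<h'<\infty$. Each point of $E_F^{(m)}(h)$ is the center of balls of arbitrarily small radius $r$ on which $\Osc^{(m)}\ge r^{h'}$. Any disjoint family of such balls satisfies $\sum_kr_k^{qh'-t}\le C$. By Vitali's covering lemma, almost surely, $\dim_HE_F^{(m)}(h)\le qh-t$ for all finite $h$.

Now let $(q,t)\in D$ with $q<0$. The weights $V=|W|^qL^{-t}$ and $L$ are admissible, so by Proposition~\ref{maximal}, almost surely,
\begin{equation}\label{sum}
\sum_{w\in\A^*}\big(Q_V(w)^p+Q_L(w)^p\big)<\infty\qquad\text{for all }p>1.
\end{equation}
Let $h\in\R_+$ and $z\in\partial\T$ satisfy $h_F^{(m)}(x(z))\ge h$, and let $\eps\in(0,1)$ be rational. Then $\Osc^{(m)}(I_w)\le C_z|I_w|^{(1-\eps)h}$ for all prefixes $w$ of $z$. For the prefixes given by Proposition~\ref{goodtimes}, \eqref{scaling} yields
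$$
|I_w|\le Q_L(w)^{1-\eps},\qquad Q_V(w)\ge c_z\,Q_L(w)^{d},\qquad\text{where } d=q(1-\eps)^2h-t.
$$
If $d\le0$ this contradicts \eqref{sum}. If $d>0$, then $x(z)$ lies in infinitely many $I_w$ with $|I_w|\le Q_V(w)^{(1-\eps)^2/d}$. By \eqref{sum}, such points form a set of dimension at most $d/(1-\eps)^2$. Hence, almost surely,
\begin{equation}\label{negq}
\dim_H\{x\in K:h_F^{(m)}(x)\ge h\}\le qh-t\qquad\text{for all }h\in\R_+.
\end{equation}

Let $(q,t)$ range over countable dense sets and use Proposition~\ref{variation}(2). We get, almost surely, $\dim_HE_F^{(m)}(h)\le\tau^*(h)$ for all finite $m$ and $h$. By \eqref{hinfty} this extends to $m=\infty$.

It remains to treat $h=\infty$. If $D$ contains a point with $q<0$, then $\tau^*(\infty)=-\infty$, and by \eqref{negq} and \eqref{hinfty} all the exponents are bounded on $K$. Otherwise $\tau^*(\infty)=-\tau(0)$ by Lemma~\ref{duality} below, and we use the bound on the dimension of $K$. \qed

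\subsection{Lower bound for the singularity spectra}\label{lower}

Consider the branching random walk on $\T$ with increments $(-\log|W_i|,-\log L_i)$. In the notation of Proposition~\ref{BRW}, we have $\Lambda(q,-t)=\log\Phi(q,t)$ and
$$
\Lambda^*(\alpha_1,\alpha_2)=\inf_{q,t}\big(\log\Phi(q,t)+q\alpha_1-t\alpha_2\big).
$$
Since $(0,-1)\in D$, we have $\Lambda^*(\alpha)\le\alpha_2$. Also, $\sup\Lambda^*=\log\E N>0$. Therefore
$$
\mathcal P=\big\{(\alpha_1/\alpha_2,\ \eta/\alpha_2):\ 0<\eta<\Lambda^*(\alpha)\big\}
$$
is a non-empty subset of $\R\times(0,1]$. It is convex, being a perspective image of a convex set. Let $\overline{\mathcal P}$ be its closure in $(-\infty,\infty]\times[0,1]$.

\begin{lemma}\label{duality}
For all $q\in\R$ we have $\widehat\tau(q)=\inf_{(h,d)\in\mathcal P}(qh-d)$. For $h\in\R$, $\widehat\tau^*(h)$ equals $\tau^*(h)$ if $\tau^*(h)\ge0$, and $-\infty$ otherwise. If $h\in(-\infty,\infty]$ and $\tau^*(h)\ge0$, then $(h,\tau^*(h))\in\overline{\mathcal P}$. If $D\subset\R_+\times\R$, then $\tau^*(\infty)=-\tau(0)$.
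\end{lemma}

\begin{proof}
If $(h,d)\in\mathcal P$, then $0<d\le\tau^*(h)$. So $\tau(\theta q)\le\theta qh-d\le\theta(qh-d)$ for $\theta\in(0,1]$. Conversely, suppose that $t\le qh-d$ on $\mathcal P$. Then $\Lambda^*(\alpha)\le\max(0,q\alpha_1-t\alpha_2)$ for all $\alpha$. By Proposition~\ref{BRW}(2), $(\theta q,\theta t)\in D$ for some $\theta\in(0,1]$, so $t\le\widehat\tau(q)$. This proves the first claim. The second follows from $\widehat\tau^*=\inf_{0<\theta\le1}\tau^*/\theta$.

The function $h\in\R\mapsto\sup\{d:(h,d)\in\overline{\mathcal P}\}$ is concave and upper semi-continuous, and its Legendre transform is $\widehat\tau$. So it equals $\widehat\tau^*$, which gives the third claim for finite $h$. Finally, $\tau^*(\infty)\ge0$ forces $D\subset\R_+\times\R$. In that case $\tau^*$ is non-decreasing, with supremum $-\widehat\tau(0)=-\tau(0)>0$, and we let $h\to\infty$.
\end{proof}

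\begin{proposition}\label{Moran}
With probability 1 on $\mathcal S$, for every $(h,d)\in\overline{\mathcal P}$, every open interval meeting $K$ contains a non-empty compact set $\mathcal M\subset K\cap(0,T)$ such that $\dim_H\mathcal M\ge d$ and, for all $m\ge1$,
$$
\lim_{r\to0^+}\frac{\log\Osc^{(m)}(B(x,r))}{\log r}=h\qquad\text{uniformly in }x\in\mathcal M.
$$
\end{proposition}

\noindent{\it Proof of the lower bound.} Since $F$ is bounded, Proposition~\ref{Moran} forces $h\ge0$ on $\overline{\mathcal P}$. Thus $\mathcal I\cap\R$ is the non-empty set $\{h\in\R: qh\ge\tau(q)\text{ for all }q\}$, and $\overline h$ has the announced value. Now apply Proposition~\ref{Moran} to $(h,\tau^*(h))$ for $h\in\mathcal I$. Together with \eqref{hinfty} and the upper bound, this proves parts (2) and (3) of Theorem~\ref{main}. Part (1) follows because $\sup_{\mathcal I}\tau^*=-\tau(0)$. \qed

\subsection{The $L^q$-spectra of $F$}\label{Lqspec}

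For $H>0$, let $U_H$ be the weight $L^H|W|^{-1}$ and let $\sigma_H=\beta_{U_H}$. Thus $\sigma_H$ is the least $s>0$ with $(-s,-sH)\in D$, if there is one. We have
\begin{equation}\label{sigma}
q<0\ \text{ and }\ qH<\widehat\tau(q)\quad\Longrightarrow\quad\sigma_H<|q|.
\end{equation}
Indeed, $D$ then contains a point $(\theta q,t)$ strictly above the line of slope $H$ through the origin, with $\theta\in(0,1]$. It also contains $(0,-1)$, which is strictly below this line, and it is convex.

Define
$$
\Xi_{m,H}=\sup\big\{|B|^H/\Osc^{(m)}(B):\ B=B(x,r)\subset[0,T],\ x\in K\big\},
$$
with $\Xi_{m,H}=0$ outside $\mathcal S$. On $\mathcal S$ we have $\overline H_m=\inf\{H>0:\Xi_{m,H}<\infty\}$. By self-similarity,
\begin{equation}\label{Xi}
\Xi_{m,H}\ge (U_H)_i\,\Xi_{m,H}(i)\qquad(i\in\A).
\end{equation}

\begin{proposition}\label{negative}
Each $\overline H_m$ is almost surely constant on $\mathcal S$. If $H>\overline H_m$ and $q<-\sigma_H$, then $\tau_F^{(m)}(q)\ge qH$ almost surely on $\mathcal S$.
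\end{proposition}

\begin{proposition}\label{value}
If $\PP(N<b)>0$, then $\overline H_m=\overline H_1$ for all $m$. Under the hypothesis of Theorem~\ref{Lq}(3), $\overline H_1=\inf\{\tau(q)/q:q<0,\ q\ge-s_1\}$.
\end{proposition}

\noindent{\it Proof of Theorem~\ref{Lq}.} We work on $\mathcal S$. Proposition~\ref{Moran} gives $\overline H_m\ge\overline h$.

Suppose that $N=b$ almost surely, and let $(q,t)\in D$ with $q<0$. Then $t<0$, because $qh-t\ge d>0$ for $(h,d)\in\mathcal P$. By Proposition~\ref{variation}(3), there are points $(q',t')\in\mathcal V_m$ arbitrarily close to $(q,t)$. For these, $\Osc^{(m)}(J)\ge c|J|^{t'/q'}$ for all $J$. Hence $\overline H_m\le t/q$, and so $\overline H_m=\overline h$. Together with Proposition~\ref{value}, this shows that $\overline H=\overline H_m$ never depends on $m$, and it proves parts (2) and (3).

For $(h,d)\in\mathcal P$, the set $\mathcal M$ of Proposition~\ref{Moran} carries the centers of $r^{-d+o(1)}$ disjoint balls of radius $r$, each with oscillation $r^{h+o(1)}$. So $\tau_F^{(m)}(q)\le qh-d$, and $\tau_F^{(m)}\le\widehat\tau$ by Lemma~\ref{duality}. Using a single ball gives $\tau_F^{(m)}(q)\le q\overline H$ for $q<0$.

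We turn to the reverse inequalities. If $(q,t)\in\mathcal V_m$, then $\tau_F^{(m)}(q)\ge t$ almost surely. The function $\tau_F^{(m)}$ is finite and concave on $(0,\infty)$, hence continuous there. So Proposition~\ref{variation} and the stability of $\mathcal V_m$ under dilations give $\tau_F^{(m)}\ge\widehat\tau$ on $\R_+$.

If $\overline H=\infty$, nothing remains to be proved for $q<0$. Otherwise $\overline h<\infty$, so $\min(\widehat\tau(q),q\overline H)$ is finite and concave on $(-\infty,0)$. For rational $q<0$, apply \eqref{sigma} and Proposition~\ref{negative} to all rational $H>\max(\widehat\tau(q)/q,\overline H)$. This gives $\tau_F^{(m)}(q)\ge\min(\widehat\tau(q),q\overline H)$, and concavity extends the inequality to all $q<0$.

If $\overline H=\overline h$, then $\tau_F^{(m)}=\widehat\tau$, because $\widehat\tau(q)\le q\overline h$ for $q<0$. The formalism then follows from Theorem~\ref{main} and Lemma~\ref{duality}. If instead $\overline h<h<\overline H$, then $qh\ge\tau_F^{(m)}(q)$ for all $q$. Thus $(\tau_F^{(m)})^*(h)\ge0$, whereas $E_F^{(m)}(h)=\emptyset$. \qed

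\medskip

In the example of Remark~\ref{examples}(2), we have $\Phi(q,q-1)\le1$ for $q<0$, so $\overline h\le1$. A ball of radius $1/8$ centered in $K\cap I_2$ has first order oscillation at most $\gamma$. So $\Xi_{1,H}\ge4^{-H}/\gamma$, and $\Xi_{1,H}$ has no finite moment of positive order. By \eqref{Xi} and Proposition~\ref{moments}, it cannot be almost surely finite. Hence $\overline H=\infty$.

\subsection{Proof of Corollary~\ref{mono}}

Here $N=b$ and $\Phi(q,Hq-1)=\E\sum_iL_i=1$ for all $q$. By Proposition~\ref{variation}(2) and (3), $\mathcal V_m$ contains points $(q,t)$ with $t/q$ arbitrarily close to $H$, both with $q>0$ and with $q<0$. Apply the definition of $\mathcal V_m$ to a single interval $J$. We get $\Osc^{(m)}(J)\le C|J|^{t/q}$ in the first case and $\Osc^{(m)}(J)\ge c|J|^{t/q}$ in the second. \qed

\section{Proofs of the intermediate results of Section~\ref{mainproof}}\label{details}

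\subsection{Proofs of the results of Section~\ref{upper}}

\begin{proof}[Proof of Proposition~\ref{support}]
By \eqref{scaling}, $F$ is locally constant outside $\{x(z):z\in\partial\T\}$. If $\E N\le1$, this set has at most one point, so $F\equiv0$ by continuity. Hence $\E N>1$.

We recall the zero-one law for inherited events. Suppose that an event contains $\mathcal S^c$, and that whenever it holds, it also holds for each $\X_i$ with $W_i\ne0$. Then its probability $\pi$ satisfies $\pi\le\phi(\pi)$, so $\pi\in\{\rho,1\}$.

This applies to $\{Z^{(m)}=0\}$, which is the event that $F$ is a polynomial of degree less than $m$. We must show that its probability is always $\rho$. Otherwise there is $m\ge1$ such that $F$ is a polynomial of degree exactly $m$ almost surely on $\mathcal S$. Such a polynomial has no interval of constancy. So on $\mathcal S$ all the $W_i$ are non-zero and all the $F^{[i]}$ are non-constant. By independence of the $F^{[i]}$, this forces $\rho=0$.

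Let $a$ be the leading coefficient of $F$. Then $a=W_iL_i^{-m}a(i)$ for all $i$. Thus $a(0)/a(1)$ is a function of $(W,L)$ and is also independent of $(W,L)$, so it is constant. As $a(0)$ and $a(1)$ are independent copies of $a$, it follows that $a$ is constant and $W=L^m$. The case $m=1$ has been discarded. If $m\ge2$, then
$$F'(0)=Q_L(0^n)^{m-1}(F^{[0^n]})'(0),$$
and $Q_L(0^n)=|I_{0^n}|/T(0^n)$ tends to $0$ in probability. So $F'(0)=0$ almost surely. By self-similarity $F'$ vanishes at the left endpoint of every $I_w$, a contradiction.

The description of the supports now follows from \eqref{scaling}.
\end{proof}

For the next lemma, let $(\sa,A)$ be either $(\Osc^{(1)},|W|)$ or $(|\cdot|,L)$, where $|\cdot|$ is the length. Let $\ta$ be a positive finite function of the non-degenerate subintervals of $[0,T]$, determined by $F$ and non-decreasing for inclusion. Set $Y=\sa([0,T])$ and $\widetilde Y=\ta([0,T])$. We assume that
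$$\ta(I_w)\ge Q_{\widetilde A}(w)\widetilde Y(w)\qquad(w\in\A^*)$$
for some weight $\widetilde A$ with positive components.

\begin{lemma}\label{core}
Suppose that $\beta=\beta_A<\infty$ and that $V=A^\mu\widetilde A^{-\nu}$ is admissible, where $\mu>0$ and $\nu\ge0$. Let $\theta\in(0,1)$, $p>1$ and $g=(\sa^\mu\,\ta^{-\nu})^{1-\theta}\,\sa^{\beta\theta}$. Then, almost surely, the sums $\sum_kg(J_k)^p$ over finite non-overlapping families are bounded.
\end{lemma}

\begin{proof}
Let $V'=A^\beta$, $Q^*=\max(Q_V^*,Q_{V'}^*)$ and $s=1/\max(\mu,\beta)$. Both $V$ and $V'$ are admissible, so Proposition~\ref{maximal} also holds with $Q^*$ in place of $Q_V^*$.

Given an interval $J$, define its \emph{heavy branch} $z$ by choosing $z_{n+1}$ to maximize $i\mapsto\sa(J\cap I_{z|_ni})$. Since $\sa$ is subadditive and $\sa(I_{z|_n})\to0$,
\begin{equation}\label{heavy}
\sa(J)\le\sum_{n\ge0}\ \sum_{j\ne z_{n+1}}\sa(J\cap I_{z|_nj}).
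\end{equation}

\smallskip

\noindent$\bullet$ {\it Step 1: $\xi=Y^\mu\widetilde Y^{-\nu}$ has finite moments of all orders in $(0,1)$.} By Proposition~\ref{moments}, $Y^\beta$ has this property. For $M>0$ let
$$
f_M(y,\widetilde y)=\min(y^\mu\widetilde y^{-\nu},My^\beta),\qquad \xi_M=f_M(Y,\widetilde Y),\qquad \zeta_M=(\xi_M)_{[2]}.
$$
The function $f_M^s$ is non-increasing in $\widetilde y$. In $y$ it is non-decreasing, concave and zero at $0$, hence subadditive.

Apply \eqref{heavy} to $J=[0,T]$, and let $w=z|_n$, $i=z_{n+1}$ and $j\ne i$. As $\sa(I_{wj})\le\sa(I_{wi})$,
$$
f_M(\sa(I_{wj}),\widetilde Y)\le\min_{k\in\{i,j\}}f_M(\sa(I_{wk}),\ta(I_{wk}))\le Q^*(w)\zeta_M(w).
$$
Thus $\xi_M^s\le b\sum_n(Q^*(z|_n)\zeta_M(z|_n))^s$. Proposition~\ref{maximal} gives
\begin{equation}\label{weak}
\Theta_M:=\sup_{\lambda>0}\lambda\,\PP(\xi_M>\lambda)\le C\|\zeta_M\|_{3/2},
\end{equation}
with $C$ independent of $M$. The right-hand side is finite by \eqref{second}, since $\xi_M\le MY^\beta$.

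Let $\eta>0$, and choose $R$ with $\PP(\xi>R)\le\eta$. By \eqref{second} again,
$$
\E\zeta_M^{3/2}\le R^{3/2}+\frac32b^2\int_0^\infty\lambda^{1/2}\min(\eta,\Theta_M/\lambda)^2\,d\lambda=R^{3/2}+4b^2\eta^{1/2}\Theta_M^{3/2}.
$$
For $\eta$ small enough, independently of $M$, this and \eqref{weak} yield $\Theta_M\le2CR$. Letting $M\to\infty$, we get $\PP(\xi>\lambda)\le2CR/\lambda$.

\smallskip

\noindent$\bullet$ {\it Step 2: arbitrary intervals.} We may assume that $p<1/\max(\theta,1-\theta)$. By Step 1 and independence,
$$
\zeta=\max_{k\ne l}\ \xi(k)^{1-\theta}\,Y(l)^{\beta\theta}\in L^p.
$$
Given $J$, cut it at a division point of $I_{w(J)}$ interior to $J$, and let $J'$ be the piece with the larger value of $\sa$. Then $g(J)\le Cg(J')$. Moreover, if $J'$ overlaps two intervals $I_{wi}$ and $I_{wj}$, it contains one of them. This is because $|w|\ge|w(J)|$, so the cutting point is interior to neither.

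Let $z$ be the heavy branch of $J'$. Let $\mathcal C(J)$ be the chain of those $w=z|_n$ which contribute a non-zero term $y=\sa(J'\cap I_{wj})$ to \eqref{heavy}. For such a term, $J'$ overlaps both $I_{wj}$ and $I_{wz_{n+1}}$. Write $\{j,z_{n+1}\}=\{k,l\}$ with $I_{wk}\subset J'$. Then $y\le\min(\sa(I_{wk}),\sa(I_{wl}))$ and $\ta(J')\ge\ta(I_{wk})$, so
$$
\big(y^\mu\,\ta(J')^{-\nu}\big)^{1-\theta}y^{\beta\theta}\le\big(Q_V(wk)\xi(wk)\big)^{1-\theta}\big(Q_{V'}(wl)Y(wl)^\beta\big)^\theta\le Q^*(w)\zeta(w).
$$
The exponent of $\sa$ in $g^s$ is at most $1$. So \eqref{heavy} gives
$$g(J)^s\le C\sum_{w\in\mathcal C(J)}(Q^*(w)\zeta(w))^s.$$
If $w\in\mathcal C(J)$, the interior of $J$ contains a division point of $I_w$. Hence, for a non-overlapping family $(J_k)$, each word lies in fewer than $b$ of the chains $\mathcal C(J_k)$. Proposition~\ref{maximal} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{variation}]
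By Proposition~\ref{moments}, $\E T^s<\infty$ for $0<s<\beta_L$. If $\beta_L>1$, taking expectations in $T=\sum_iL_iT(i)$ gives $\E\sum_iL_i=1$, a contradiction. So $\beta_L\le1$.

Apply Lemma~\ref{core} with $\sa=\ta=|\cdot|$ and $(\mu,\nu)=(\beta_L,0)$. The sums $\sum_k|J_k|^{p\beta_L}$ are bounded for every $p>1$, which forces $\beta_L\ge1$. Thus $\beta_L=1$. By continuity of $s\mapsto\E\sum_iL_i^s$ on $[0,1]$, we get $\E\sum_iL_i=1$. Since $\Phi(0,0)=\E N>1$ and $D$ is closed and convex, it follows that $-1\le\tau(0)<0$.

Now let $(q,t)\in D$ and $\beta=\beta_{|W|}$. When $q\ge0$ we may assume that $m=1$, since $\Osc^{(m)}\le2^{m-1}\Osc^{(1)}$.

\smallskip

\noindent$\bullet$ {\it The case $q>0$, $t\ge0$.} The segment joining $(q,t)$ to $(0,-1)$ lies in $D$, so $\beta<\infty$. Apply Lemma~\ref{core} with $\sa=\Osc^{(1)}$, $\ta=|\cdot|$ and $(\mu,\nu)=(q,t)$, and let $(\theta,p)\to(0,1)$.

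\smallskip

\noindent$\bullet$ {\it The case $q<0$, $t<0$, $N=b$.} Do the same with $\sa=|\cdot|$, $\ta=\Osc^{(m)}$ and $(\mu,\nu)=(-t,-q)$. Here $\ta>0$ by Proposition~\ref{support}.

\smallskip

\noindent$\bullet$ {\it The case $q\ge0$, $t<0$.} We show that $(pq,pt)\in\mathcal V_1$ for all $p>1$, which also proves (1). Let $g(J)=\Osc^{(1)}(J)^q|J|^{|t|}$.

If $|t|\ge1$, then $g(J)\le C|J|$ and we are done. If $|t|<1\le|t|+q/\beta$, then $\beta<\infty$, and Young's inequality gives $g(J)\le C(\Osc^{(1)}(J)^\beta+|J|)$. We then apply Lemma~\ref{core} with $\sa=\Osc^{(1)}$ and $(\mu,\nu)=(\beta,0)$.

Finally, suppose that $|t|+q/\beta<1$. By Proposition~\ref{moments} and H\"older's inequality, $\xi=g([0,T])$ is in $L^p$ for $p>1$ close to $1$. Let $V=|W|^qL^{-t}$. We have $g(J)\le g(I_{w(J)})=Q_V(w(J))\xi(w(J))$, and each word equals $w(J_k)$ for fewer than $b$ indices $k$. Therefore
$$
\sum_kg(J_k)^p\le b\,\xi^p+b^2\sum_{w\in\A^*}\big(Q_V^*(w)\max_i\xi(wi)\big)^p,
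$$
which is finite by Proposition~\ref{maximal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{goodtimes}]
Let $s=\eps/2$. The numbers $\delta,\eta>0$ will be chosen below. For $r>0$, let $\mathcal E_r$ be the event that for some $z\in\partial\T$, all the prefixes $w$ of $z$ satisfy
$$
rQ_L(w)\le\eta\quad\text{and}\quad\big[\,T(w)>(rQ_L(w))^{-\eps}\ \text{ or }\ Z^{(m)}(w)<\delta\,\big].
$$
Let $\psi(r)=\PP(\mathcal E_r)$, which vanishes for $r>\eta$. If $z$ realizes $\mathcal E_r$, then $\X_w$ realizes $\mathcal E_{rQ_L(w)}$ for each prefix $w$ of $z$.

By Proposition~\ref{maximal}, $Q_L(w)\to0$ as $|w|\to\infty$. So if the conclusion fails, some $\X_w$ realizes $\mathcal E_{Q_L(w)}$. It is thus enough to prove that $\psi\equiv0$. To each of the two alternatives at the root we attach a random set of words which the branch must meet.

\smallskip

\noindent$\bullet$ {\it The case $Z^{(m)}<\delta$.} Let $\mathcal R$ be the set of $w\in\T\cap\A^n$ such that $\Osc^{(m)}(I_v)<\delta$ for all $v\in\A^n\setminus\{w\}$. If $Z^{(m)}<\delta$, every $z\in\partial\T$ has a prefix in $\mathcal R$. By Proposition~\ref{support} and dominated convergence,
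$$
\lim_{\delta\to0}\E\sum_{w\in\mathcal R}\big(1+Q_L(w)^s\big)=\kappa(0)^n+\Big(\E\sum_{i:\,W_i\ne0}L_i^s\prod_{j\ne i:\,W_j\ne0}\rho\Big)^n.
$$
By H\"older's inequality, the last expectation is at most $\kappa(0)^{1-s}<1$. We fix $n$, and then $\delta$, so that $\E\sum_{w\in\mathcal R}(1+Q_L(w)^s)\le1/2$.

\smallskip

\noindent$\bullet$ {\it The case $T>\lambda:=r^{-\eps}$.} We use Lemma~\ref{localtime} with $V=L$. Let $\mathcal R_\lambda$ be the set of words $wi$ such that either $w\in\mathcal L_\lambda$, or
$$
w\in\mathcal B_\lambda\quad\text{and}\quad\omega(w)Q_L^*(w)\sum_{j\ne i}T(wj)>\lambda.
$$
For every infinite word $z$ we have $T=\sum_n\sum_{j\ne z_{n+1}}|I_{z|_nj}|$. If $z$ has no prefix in $\mathcal R_\lambda$, this sum is at most $\sum_n\lambda/\omega(z|_n)\le\lambda$. So when $T>\lambda$, every branch has a prefix in $\mathcal R_\lambda$. Markov's inequality of order $s'=1-s/2$ for $T$, together with Lemma~\ref{localtime}, gives
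\begin{align*}
\E\sum_{v\in\mathcal R_\lambda}Q_L(v)^s&\le b\,\E\sum_{w\in\mathcal L_\lambda}Q_L^*(w)^s+C\lambda^s\,\E\sum_{w\in\mathcal B_\lambda}\omega(w)^{s'}\Big(\frac{Q_L^*(w)}\lambda\Big)^{s+s'}\\
&\le C\lambda^{s-1}.
\end{align*}

\smallskip

For each word $v$, the events $\{v\in\mathcal R\}$ and $\{v\in\mathcal R_\lambda\}$ and the variable $Q_L(v)$ are jointly independent of $\X_v$. Hence
\begin{align}
\psi(r)&\le\E\sum_{v\in\mathcal R}\psi(rQ_L(v))+\PP(T>r^{-\eps}),\label{psi1}\\
\psi(r)&\le\E\sum_{v\in\mathcal R}\psi(rQ_L(v))+\E\sum_{v\in\mathcal R_\lambda}\psi(rQ_L(v)).\label{psi2}
\end{align}
We have $\PP(T>r^{-\eps})\le C_0r^s$ with $C_0=\E T^{1/2}$. By induction on $k$, \eqref{psi1} gives $\psi(r)\le2C_0r^s+2^{-k}$. So $M=\sup_r\psi(r)/r^s$ is finite. Then \eqref{psi2}, used for $r\le\eta$, gives $M\le(1/2+C\eta^{\eps(1-s)})M$, where $C$ does not depend on $\eta$. For small $\eta$ we get $M=0$.
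\end{proof}

\subsection{Proof of the result of Section~\ref{lower}}

\begin{proof}[Proof of Proposition~\ref{Moran}]
We first build one family of good words that serves all exponents. The argument is of the kind used to find regular subtrees in Galton--Watson trees \cite{PD}.

Choose a sequence $(h_k,d_k)_{k\ge1}$ in $\mathcal P$ which has every point of $\overline{\mathcal P}$ as a cluster point. Let $c=\PP(\mathcal S)/2$ and $\eps_k=2^{-k}c/3$. Fix $k$, and let $(\alpha,\eta)$ represent $(h_k,d_k)$ as in the definition of $\mathcal P$. For an integer $n_k$, put $\ell_k=n_k\alpha_2$. Let $\Sigma_k$ be the set of $w\in\T\cap\A^{n_k}$, other than $0^{n_k}$ and $(b-1)^{n_k}$, such that
$$
\big|\log|Q_W(w)|+\ell_kh_k\big|\le\frac{\ell_k}{k+1},\qquad|\log Q_L(w)+\ell_k|\le\frac{\ell_k}{k+1}.
$$
By Proposition~\ref{BRW}(1) and Chebyshev's inequality, we can take $n_k$ so large that $\ell_k\ge k$ and
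$$
\PP(\mathcal S,\ \#\Sigma_k<e^{\ell_kd_k})\le\eps_k,\qquad\sup_{M\ge e^{\ell_kd_k}}\PP\big(\mathrm{Bin}(M,c)<cM/2\big)\le\eps_k.
$$
By Proposition~\ref{support}, we can then choose $\delta_k\in(0,1)$ such that on $\mathcal S$, outside an event of probability $\eps_k$,
\begin{equation}\label{good}
\delta_k\le Z^{(k)}\le1/\delta_k,\qquad T\le1/\delta_k,\qquad\min_{|w|=n_k}|I_w|\ge\delta_k.
\end{equation}

Let $\mathcal G_0$ be the event that \eqref{good} and $\#\Sigma_k\ge e^{\ell_kd_k}$ hold for all $k$. Then $\PP(\mathcal G_0)\ge4c/3$. Let $\mathcal G_{j+1}$ be the event that $\mathcal G_0$ holds and that, for every $k$, $\X_w$ realizes $\mathcal G_j$ for at least $c\,\#\Sigma_k/2$ words $w\in\Sigma_k$. These events decrease.

Since $\Sigma_k$ is independent of $(\X_w)_{|w|=n_k}$, the bound $\PP(\mathcal G_j)\ge c$ implies $\PP(\mathcal G_{j+1})\ge4c/3-\sum_k\eps_k=c$. So $\mathcal G=\bigcap_j\mathcal G_j$ has probability at least $c$. Call $w$ \emph{good} if $\X_w$ realizes $\mathcal G$. As $\Sigma_k$ is finite, a good word $w$ has, for every $k$, at least
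$$M_k=\lceil ce^{\ell_kd_k}/2\rceil$$
good extensions $wv$ with $v\in\Sigma_k(w)$.

On $\mathcal S$ we have $\#(\T\cap\A^n)\to\infty$, so $\T$ almost surely contains a good word. Applying this to every subtree, we see that almost surely each open interval meeting $K$ contains some $I_{w_0}$ with $w_0\in\T$ good. The rest of the proof is deterministic.

Let $(h,d)\in\overline{\mathcal P}$, and take a subsequence of $(h_k,d_k)$ converging to it. Repeating each of its terms sufficiently many times, we obtain a sequence $k_j\to\infty$ such that $(h_{k_j},d_{k_j})\to(h,d)$ and
\begin{equation}\label{slow}
\ell_{k_{j+1}}+\log(1/\delta_{k_{j+1}})=o(R_j),\qquad\text{where }R_j=\ell_{k_1}+\dots+\ell_{k_j}.
\end{equation}
Start from $w_0$. At step $j$, replace each current word $w$ by exactly $M_{k_j}$ good words $wv$ with $v\in\Sigma_{k_j}(w)$. Let $\mathcal M\subset K$ be the resulting compact set.

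By Ces\`aro averaging, uniformly over the words $w$ of step $j$,
$$
-\frac{\log Q_L(w)}{R_j}\to1,\qquad-\frac{\log|Q_W(w)|}{R_j}\to h.
$$
These words are good. So by \eqref{good} and \eqref{scaling}, the same limits hold for $|I_w|$ and $\Osc^{(m)}(I_w)$ respectively.

The two extreme words were excluded from $\Sigma_{k_{j+1}}$. Hence any $x\in\mathcal M\cap I_w$ lies at distance at least $\delta_{k_{j+1}}Q_L(w)$ from the endpoints of $I_w$. By \eqref{slow}, there is a sequence $\gamma_j\to0$ such that
$$
B\big(x,e^{-(1+\gamma_j)R_j}\big)\subset I_w\subset B\big(x,e^{-(1-\gamma_j)R_j}\big).
$$
Since $R_{j+1}/R_j\to1$, the announced uniform limit follows.

Finally, consider the probability measure on $\mathcal M$ which gives equal mass to the intervals of each step. Those of step $j$ have mass $\prod_{i\le j}M_{k_i}^{-1}\le e^{-(d-o(1))R_j}$. By the first inclusion above, $B(x,r)$ has mass at most $r^{d-o(1)}$ for $x\in\mathcal M$. Hence $\dim_H\mathcal M\ge d$.
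\end{proof}

\subsection{Proofs of the results of Section~\ref{Lqspec}}

\begin{proof}[Proof of Proposition~\ref{negative}]
By \eqref{Xi}, the event $\{\Xi_{m,H}<\infty\}$ is inherited. This proves the first claim.

Fix $s\in(0,1)$. We show first that, almost surely,
\begin{equation}\label{side}
\sup_z\sum_{n\ge0}\ \sum_{j\ne z_{n+1}}|I_{z|_nj}|^s<\infty.
\end{equation}
If $|I_{z|_nj}|\le|I_{z|_{n+1}}|$, then $|I_{z|_nj}|\le Q_L^*(z|_n)T_{[2]}(z|_n)$. Proposition~\ref{maximal} bounds the sum of these terms, since $T_{[2]}\in L^{3/2}$. Otherwise $|I_{z|_{n+1}}|\le|I_{z|_n}|/2$, so the remaining terms add up to at most $bT^s/(1-2^{-s})$.

Let $\sigma=\sigma_H$, $V=U_H^\sigma$, $\xi=\Xi_{m,H}^\sigma$ and $1<p<\min(2,|q|/\sigma)$. By \eqref{Xi} and Proposition~\ref{moments}, $\xi$ has finite moments of all orders in $(0,1)$. Proposition~\ref{maximal} then gives, almost surely,
\begin{equation}\label{branch}
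\sum_{w\in\A^*}\big(Q_V^*(w)\xi_{[2]}(w)\big)^p<\infty.
\end{equation}
Set $g(B)=(|B|^H/\Osc^{(m)}(B))^\sigma$. If $B$ is centered in $K$ and $B\subset I_w$, then $g(B)\le Q_V(w)\xi(w)$.

Consider disjoint balls $B_k\subset[0,T]$ of radius $r$ centered in $K$, and let $0<\eps\le\xi$. The prefixes of the words $w(B_k)$ with $g(B_k)\ge\eps$ form a finite tree. If $w$ has two children in this tree, then $Q_V^*(w)\xi_{[2]}(w)\ge\eps$. By \eqref{branch}, the tree has at most $C\eps^{-p}$ leaves, so it is covered by at most $C\eps^{-p}$ infinite branches.

Let $z$ be one of them. The intervals $I_{z|_nj}$ with $j\ne z_{n+1}$ cover $[0,T]\setminus\{x(z)\}$. None of them contains a ball $B_k$ for which $w(B_k)$ is a prefix of $z$. By \eqref{side}, the total length of these balls is therefore at most
$$
\sum_{n\ge0}\ \sum_{j\ne z_{n+1}}\min(|I_{z|_nj}|,4r)\le Cr^{1-s}.
$$
It follows that $\#\{k:g(B_k)\ge\eps\}\le Cr^{-s}\eps^{-p}$. Since $g(B_k)\le\xi$ and $|q|/\sigma>p$, summing over dyadic values of $\eps$ gives $\sum_kg(B_k)^{|q|/\sigma}\le Cr^{-s}$. In other words,
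$$\sum_k\Osc^{(m)}(B_k)^q\le Cr^{qH-s}.$$
Now let $s\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{value}]
$\bullet$ {\it Independence of $m$.} Suppose that $\PP(N<b)>0$. Let $\ta(J)$ be the length of the longest subinterval of $J$ on which $F$ is constant. Almost surely every word has an extension outside $\T$, so $\ta>0$. Apply Lemma~\ref{core} with $\sa=|\cdot|$, $\widetilde A=L$, $\theta=1/2$, $\nu=\mu-1$ and $\mu$ large. It shows that, for every $\eps>0$, we have $\ta(J)\ge c|J|^{1+\eps}$ for all $J$.

By Whitney's theorem \cite{Wh}, there is a polynomial $P$ of degree less than $m$ with $|F-P|\le C\,\Osc^{(m)}(J)$ on $J$. So $P$ is within $C\,\Osc^{(m)}(J)$ of a constant on a subinterval of length $\ta(J)$. It is therefore within $C(|J|/\ta(J))^{m-1}\Osc^{(m)}(J)$ of that constant on all of $J$. Thus
$$
2^{1-m}\,\Osc^{(m)}(J)\le\Osc^{(1)}(J)\le C|J|^{-(m-1)\eps}\,\Osc^{(m)}(J),
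$$
and $\overline H_m=\overline H_1$.

\smallskip

In the rest of the proof we write $Z=Z^{(1)}$. For non-negative cascades, the link between $\kappa$ and moments of negative order is classical (see \cite{Liu}).

\smallskip

\noindent$\bullet$ {\it Lower bound for $\overline H_1$.} If $\kappa(0)=0$, then $s_1=\infty$, and the claim is the known inequality $\overline H_1\ge\overline h$. Suppose that $\kappa(0)>0$, and let $H>\overline H_1$. Since $H>\overline h$, \eqref{sigma} shows that $\sigma=\sigma_H$ is finite. Moreover $\tau(-\sigma)/(-\sigma)\le H$. So it suffices to prove that $\sigma\le s_1$.

For some $i$, the event $G$ that $W_i\ne0$ and $F$ is constant on every $I_j$ with $j\ne i$ has positive probability. We use it to isolate an interval $I_w$. If $0<i<b-1$, take $w=i$ and the event $G$. If $i=0$, choose $j\ge1$ with $\PP(W_j\ne0)>0$, take $w=j0$, and require that $W_j\ne0$ and that both $\X_{j-1}$ and $\X_j$ realize $G$. The case $i=b-1$ is symmetric.

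For a small constant $c>0$ we obtain in this way an event of positive probability, independent of $\X_w$, on which $0<|Q_W(w)|\le1/c$ and $I_w$ is flanked by two intervals of constancy of length at least $c$. On this event, a ball of radius $c$ centered in $K\cap I_w$ shows that $\Xi_{1,H}\ge c'Z(w)^{-1}$.

Proposition~\ref{moments} now gives $\E Z^{-s}<\infty$ for $0<s<\sigma$. The event that $F$ is non-constant on exactly one $I_j$ contributes $\kappa(s)\E Z^{-s}$ to this expectation. Its complement contributes a positive amount. So $\kappa(s)<1$, and $\sigma\le s_1$.

\smallskip

\noindent$\bullet$ {\it Upper bound for $\overline H_1$.} Let $q<0$ satisfy $q\ge-s_1$ and $\tau(q)>-\infty$, and let $0<s<|q|$. By convexity, $\kappa(s)<1$. By H\"older's inequality and the assumption on $L$, we have $\E\sum_i|W_i|^{-s}<\infty$. Fix $n$ with $\kappa(0)^n+\kappa(s)^n\le1/2$, and let $\xi_M=\min(Z^{-s},M)$.

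We have $\xi_M\le(1+|Q_W(w)|^{-s})\xi_M(w)$ for each $w\in\A^n$ such that $F$ is non-constant on $I_w$. Distinguish whether there is exactly one such word or at least two. For every $R>0$ we get
$$
\E\xi_M\le\tfrac12\E\xi_M+C\,\E\min(\xi_M(0),\xi_M(1))\le\tfrac12\E\xi_M+CR+C\,\PP(Z^{-s}>R)\,\E\xi_M,
$$
with $C$ independent of $M$ and $R$. Taking $R$ large and then letting $M\to\infty$ gives $\E Z^{-s}<\infty$.

Let $t<\tau(-s)$. Then $\Phi(-s,t)<1$, because $\max_iL_i<1$. So the series $\sum_w\Osc^{(1)}(I_w)^{-s}Q_L(w)^{-t}$ has finite expectation. Consequently $\Osc^{(1)}(I_w)\ge c\,Q_L(w)^{-t/s}$ for all prefixes $w$ of elements of $\partial\T$.

Since $\E\sum_iL_i^2<1$, the quantity $\max_{|w|=n}Q_L(w)$ decays exponentially. By the moment assumptions and the Borel--Cantelli lemma, $\log T(w)$ and $\log L_i(w)$ are $o(|w|)$ uniformly in $w$. Hence, for $z\in\partial\T$, the first prefix $w$ of $z$ with $|I_w|\le r$ satisfies $Q_L(w)=r^{1+o(1)}$ uniformly in $z$. As $I_w\subset B(x(z),r)$, we get $\overline H_1\le-t/s$, and so $\overline H_1\le\tau(-s)/(-s)$. Finally, let $s\uparrow|q|$ and use the concavity of $\tau$.
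\end{proof}

\appendix
\section{Appendix}

Sums along the branches of a weighted tree were studied by A\"id\'ekon, Hu and Shi \cite{AHS}, who proved their boundedness by combining local times with a barrier. See also \cite{SB} for a criterion based on weighted powers. The first two results below are a quantitative version of the approach of \cite{AHS}, with no condition on the associated random walk.

\begin{lemma}\label{localtime}
Let $V$ be an admissible weight and $\lambda>0$. Let $\mathcal L_\lambda$ be the set of words $w$ such that $Q_V^*(w)>\lambda$ and no strict prefix of $w$ has this property. Let $\mathcal B_\lambda$ be the set of words $w$ such that $0<Q_V^*(v)\le\lambda$ for all prefixes $v$ of $w$, including $w$. Then
$$\E\sum_{w\in\mathcal L_\lambda}Q_V^*(w)\le1.$$
Moreover, there are numbers $\omega(w)\ge1$, $w\in\mathcal B_\lambda$, which depend only on $\lambda$ and on the $V(v)$ for $v$ a prefix of $w$, such that $\sum_{w\in\mathcal C}1/\omega(w)\le1$ for every chain $\mathcal C\subset\mathcal B_\lambda$, and
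$$
\E\sum_{w\in\mathcal B_\lambda}\omega(w)^a\Big(\frac{Q_V^*(w)}\lambda\Big)^p\le\frac{C_{a,p}}\lambda\qquad(a\ge0,\ p>1),
$$
where $C_{a,p}$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Let $(S_n)$ be a random walk from $0$ whose step law is proportional to $\E\sum_iV_i\,\delta_{-\log V_i}$. The step is not almost surely zero, since $\E\sum_iV_i\le1<\E\,\#\{i:V_i>0\}$. For $f\ge0$, the many-to-one formula gives
$$
\E\sum_{|v|=n}Q_V(v)\,f\big(Q_V(v|_1),\dots,Q_V(v)\big)\le\E f(e^{-S_1},\dots,e^{-S_n}).
$$
To each $w$ associate a child $v$ with $Q_V(v)=Q_V^*(w)$. If $w\in\mathcal L_\lambda$, then $v$ is the first non-empty word on its branch with $Q_V>\lambda$. The first claim follows.

We next show that, for all $x\ge0$ and all integers $k\ge0$,
\begin{equation}\label{Green}
\sum_{n\ge0}\PP\big(x+\min_{j\le n}S_j\ge0,\ x+S_n\in[k,k+1)\big)\le C(1+k).
\end{equation}
Split the path at the first time it attains its minimum, and reverse time in the second part. The sum becomes
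$$
\int\mathbf 1_{\{0\le x+y<k+1\}}\,U^+\big([k,k+1)-x-y\big)\,U^-(dy),
$$
where $U^-$ and $U^+$ are the renewal measures of the strict descending and weak ascending ladder heights. The two ladder laws may be defective, and neither equals $\delta_0$. So $U^-$ and $U^+$ are uniformly bounded on unit intervals, and \eqref{Green} follows.

For $w\in\mathcal B_\lambda$, call $k(w)=\lfloor\log(\lambda/Q_V^*(w))\rfloor$ the level of $w$. Let $\ell(w)$ be the number of prefixes of $w$, including $w$, of level $k(w)$. Set
$$\omega(w)=3(1+k(w))^2\ell(w)^2.$$
Along a chain the pairs $(k(w),\ell(w))$ are distinct, so $\sum1/\omega\le(\pi^2/6)^2/3<1$. Define
$$
G_j(k)=\sup_{\lambda>0}\ \E\sum_{w\in\mathcal B_\lambda:\,k(w)=k}\binom{\ell(w)-1}{j-1}Q_V^*(w)\qquad(j\ge1).
$$
The many-to-one formula and \eqref{Green}, applied after the first step, give $G_1(k)\le C(1+k)$.

The sum defining $G_{j+1}(k)$ can be written as a sum over the chains of $j+1$ words of level $k$, each chain being weighted by the value of $Q_V^*$ at its last word. Condition on the first word $v$. The rest of the chain lies in the subtree of some child $vi$. There it is a chain of $j$ words of level $k$ for the barrier $\lambda/Q_V(vi)$. Since $Q_V(vi)\le Q_V^*(v)$, we get $G_{j+1}(k)\le b\,G_1(k)G_j(k)$.

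So each $G_j(k)$ grows at most polynomially in $k$. The same is then true of $\E\sum_{k(w)=k}\omega(w)^aQ_V^*(w)$, uniformly in $\lambda$. To conclude, sum over $k$ and use $(Q_V^*(w)/\lambda)^p\le e^{-(p-1)k(w)}Q_V^*(w)/\lambda$.
\end{proof}

\begin{proposition}\label{maximal}
Let $V$ be an admissible weight, $s>0$ and $p>1$. Let $\zeta\ge0$ be a function of $(\X_i)_{i\in\A}$. Define
$$
\Gamma^p=\sup\sum_k\Big(\sum_{w\in\mathcal C_k}\big(Q_V^*(w)\zeta(w)\big)^s\Big)^{p/s},
$$
the supremum being over the families of chains $(\mathcal C_k)$ in which no word is used more than $b$ times. Then $\PP(\Gamma>\lambda)\le C\|\zeta\|_p/\lambda$ for all $\lambda>0$, with $C$ independent of $\zeta$ and $\lambda$.

In particular, almost surely, $\sum_w(Q_V^*(w)\zeta(w))^p<\infty$ if $\zeta\in L^p$, and $\sum_wQ_V(w)^p<\infty$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\|\zeta\|_p=1$. Lemma~\ref{localtime} gives $\PP(\mathcal L_\lambda\ne\emptyset)\le1/\lambda$. If $\mathcal L_\lambda=\emptyset$, then $y=Q_V^*\zeta$ vanishes outside $\mathcal B_\lambda$, and $\sum_{\mathcal C}y^s\le\sup_{\mathcal C}\omega y^s$ for every chain $\mathcal C\subset\mathcal B_\lambda$. Hence, on that event,
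$$\Gamma^p\le b\sum_{w\in\mathcal B_\lambda}\omega(w)^{p/s}y(w)^p.$$
The variable $\zeta(w)$ is independent of the $V(v)$ for $v$ a prefix of $w$. So the right-hand side has expectation at most $C\lambda^{p-1}$, and Markov's inequality concludes the proof.
\end{proof}

Let $\mathcal N$ be a random subset of $\A$ with $\E\,\#\mathcal N>1$, and let $(X_i)_{i\in\mathcal N}$ be random vectors in $\R^d$. Let $X(w)$ be the position of the individual $w$ in the associated branching random walk. Set
$$
\Lambda(u)=\log\E\sum_{i\in\mathcal N}e^{-\langle u,X_i\rangle},\qquad\Lambda^*(\alpha)=\inf_{u\in\R^d}\big(\Lambda(u)+\langle u,\alpha\rangle\big).
$$
The function $\Lambda$ is convex, lower semi-continuous and finite at $0$. Therefore $\Lambda(u)=\sup_\alpha(\Lambda^*(\alpha)-\langle u,\alpha\rangle)$.

\begin{proposition}\label{BRW}
\begin{enumerate}
\item If $0<\eta<\Lambda^*(\alpha)$ and $\eps>0$, then almost surely on survival, for all large $n$, at least $e^{n\eta}$ individuals $w$ of generation $n$ satisfy $|X(w)-n\alpha|\le n\eps$.
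\item If $\Lambda^*(\alpha)\le\max(0,\langle u,\alpha\rangle)$ for all $\alpha$, then $\Lambda(\theta u)\le0$ for some $\theta\in(0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For trees without leaves, this is contained in \cite[Theorem 1.3(1)]{AB1}, which assumes no moment. In general we apply that result, conditionally on survival, to the individuals with an infinite line of descent. They form a branching random walk without leaves and with the same function $\Lambda$.

(2) Consider the set of $(y_1,y_2)\in\R^2$ such that $y_1\le\Lambda^*(\alpha)$ and $y_2\le\Lambda^*(\alpha)-\langle u,\alpha\rangle$ for some $\alpha$. It is convex and does not meet $(0,\infty)^2$. A separating line gives $\theta\in[0,1]$ with $\Lambda^*(\alpha)\le\theta\langle u,\alpha\rangle$ for all $\alpha$, that is, $\Lambda(\theta u)\le0$. Since $\Lambda(0)>0$, we have $\theta\ne0$.
\end{proof}

\begin{proposition}\label{moments}
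Let $U$ be a weight. Let $\xi\ge0$ be an almost surely finite function of $\X_\emptyset$ such that $\xi\ge U_i\,\xi(i)$ for all $i$. Then $\E\xi^s<\infty$ for $0<s<\beta_U$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{BRW} to $\mathcal N=\{i:U_i>0\}$ and $X_i=-\log U_i$. We have $\Lambda>0$ on $[0,s]$, so by (2) there is $\alpha$ with $\Lambda^*(\alpha)>\max(0,s\alpha)$. Choose $a>\max(0,\alpha)$ and $\eta$ such that $sa<\eta<\Lambda^*(\alpha)$.

By (1) there is $c>0$ such that, for large $n$, with probability at least $c$, at least $e^{n\eta}$ words of length $n$ satisfy $Q_U(w)\ge e^{-na}$. Choose $R$ with $\PP(\xi>R)\le c/2$. We have $\xi\ge Q_U(w)\xi(w)$ for all $w$, so independence gives
$$\big(1-\PP(\xi>Re^{na})\big)^{e^{n\eta}}\ge1/2.$$
Hence $\PP(\xi>Re^{na})\le e^{-n\eta}$ for large $n$, and the claim follows.
\end{proof}

\end{document}
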